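\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\def\CC{{\mathbb C}}
\newcommand{\CO}{{\mathcal{O}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\sloppy
\title{Additive actions and Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a complete normal variety is an equivariant completion of the group $\GG_a^n$ exactly when its Cox ring is a bialgebra whose homogeneous components are dual to commutative local algebras, and we describe all these rings in terms of polynomial curves in $\GG_a^n$. This answers a question of Arzhantsev and Romaskevich. If each boundary divisor contains a dense orbit, then in codimension one the variety is the quotient of an algebra $\KK[z]/(P)$ by a group of units. A locally factorial projective variety with this property is generically a projective bundle. If its Picard number is at most two, it is a smooth toric variety.
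\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. An additive action on an irreducible $n$-dimensional variety $X$ is an action of the vector group $G=\GG_a^n$ having a dense orbit. Varieties with such an action are additive counterparts of toric varieties, and one would like to know how much of toric geometry survives for them.

Hassett and Tschinkel~\cite{HT} showed that additive actions on $\PP^n$ are given by commutative local algebras of dimension $n+1$. Most later results start from a known class of varieties, such as hypersurfaces or flag varieties, and find the additive actions there; see the survey~\cite{AZ}. Other results assume extra structure. Fu and Hwang~\cite{FH} described Euler-symmetric varieties, where the homotheties of $G$ extend to $X$. Crowley~\cite{Cr} proved that a normal completion of $G$ with finitely many orbits is a matroid Schubert variety, provided that each orbit is reached by a one-parameter subgroup. This proviso already fails for one of the two additive actions on $\PP^2$.

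Arzhantsev and Romaskevich~\cite{AR} determined the complete toric varieties that have an additive action. Their criterion can be read off from the Cox ring, and they asked for a characterization of all varieties with an additive action by Cox rings~\cite[Problem~3]{AR}. Our first aim is to give one. In Section~\ref{sec1} we encode every boundary divisor by a polynomial curve in $G$ defined over an extension of $\KK$, which we call a polar curve. The method of formal curves used here is due to Luna and Vust~\cite{LV}. Theorem~\ref{main} in Section~\ref{sec2} gives both an intrinsic characterization of the Cox rings in question and a list of them. For $X=\PP^n$ it reduces to the Hassett--Tschinkel correspondence. Monoid structures on total coordinate spaces were known for wonderful completions of adjoint groups~\cite{Vi},~\cite{Br} and for toric varieties with an additive action~\cite{ABZ}.

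\smallskip

Our second aim is to study additive actions which, like the torus action on a toric variety, have a dense orbit on each boundary divisor. We call them tight. All actions with finitely many orbits are tight. In Section~\ref{sec3} we obtain for tight actions an analogue of Cox's quotient construction~\cite{Cox}. The algebra $\KK^m$ of that construction is $\KK[z]/(P)$ for a polynomial $P$ with simple roots; in the additive case all roots of $P$ are multiple.

The main geometric results are in Section~\ref{sec4}. Let $X$ be a locally factorial projective variety with a tight action. Theorem~\ref{bundle} says that removing all boundary divisors but a suitable one leaves $\PP^r\times\KK^{n-r}$ with $r\ge1$. For smooth projective toric varieties, a generic projective bundle structure comes from Batyrev's primitive collection with zero sum~\cite{Ba},~\cite{CFH}. Theorem~\ref{two} says that if the Picard number is at most two, then $X$ is a projective space or a split projective bundle over a projective space. Neither smoothness nor a torus action is assumed. We have not obtained a classification for Picard number three or more. This question is stated in the last section, after some examples.

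\section{Polar curves}
\label{sec1}

We regard $G=\GG_a^n$ as a vector space. An {\it additive variety} is a normal variety $X$ with an additive action and a base point in the open orbit. Thus $G$ is an affine open subset of $X$, and its complement is a union of prime {\it boundary divisors} $D_1,\ldots,D_\rho$. The algebra $\KK[G]$ is factorial with constant units, so these divisors form a basis of $\Cl(X)$. They also generate the monoid of effective classes~\cite[Theorem~2.5]{HT}. For a boundary divisor $D$ put $d_D=-\ord_D$, and write $d_i=d_{D_i}$. The Cox ring (see~\cite{ADHL}) is
$$
R(X)=R(d_1,\ldots,d_\rho):=\bigoplus_{m\in\ZZ^\rho}\{f\in\KK[G]\mid d_i(f)\le m_i \text{ for all } i\}.
$$

\begin{definition}
Let $F$ be a finitely generated field extension of $\KK$. A {\it polar curve} over $F$ is a nonzero polynomial $\gamma(s)=v_1s+\ldots+v_es^e$ with $v_j\in G(F)$. Its {\it degree function} is
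$$
d_\gamma(f)=\deg_s f(x+\gamma(s)),\qquad f\in\KK[G],
$$
where $x=(x_1,\ldots,x_n)$ are independent variables. The curve is {\it primitive} if the values of $d_\gamma$ generate $\ZZ$. Two polar curves are {\it equivalent} if their degree functions coincide.
\end{definition}

The function $-d_\gamma$ extends to a nontrivial translation invariant valuation of $\KK(G)$.

\begin{proposition}\label{polar}
\begin{enumerate}
\item For every boundary divisor $D$ of an additive variety there is a primitive polar curve $\gamma$ over $\KK(D)$ with $d_D=d_\gamma$.
\item The divisor $D$ contains a dense orbit if and only if $d_D=d_\gamma$ for a polar curve $\gamma$ over~$\KK$. Any such curve meets $D$ at $s=\infty$ transversally, at a point of the dense orbit.
\item Any finite set of pairwise non-equivalent primitive polar curves corresponds to the set of boundary divisors of a smooth quasiprojective additive variety.
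\end{enumerate}
\end{proposition}

\begin{proof}
Any $\lambda\in G(F((t)))$ can be written as $\lambda=\gamma(1/t)+\lambda_0(t)$, where $\gamma$ is a polynomial without constant term and $\lambda_0\in G(F[[t]])$. We call $\gamma$ the polar part of $\lambda$. The substitution $x\mapsto x-\lambda_0$ is an automorphism of $F[[t]][x]$, so
\begin{equation}\label{eq1}
\ord_t f(x+\lambda)=-\deg_s f(x+\gamma(s)).
\end{equation}

(1) Identify the completion of $\CO_{X,D}$ with $F[[t]]$, where $F=\KK(D)$. This gives a point $\lambda\in G(F((t)))$ such that $\ord_Df=\ord_tf(\lambda)$. The derivatives $\partial^\alpha f$ are linear combinations of translates of $f$, and $D$ is invariant. Hence $\ord_D\partial^\alpha f\ge\ord_Df$. Taylor's formula yields
$$
\ord_tf(x+\lambda)=\min_\alpha\ord_D\partial^\alpha f=\ord_Df,
$$
and it remains to apply~\eqref{eq1}.

(2) Suppose that $D$ contains a dense orbit. At a point $y$ of this orbit both $X$ and $D$ are smooth, and no other boundary divisor passes through $y$. Take a formal arc $\lambda(t)$ through $y$ transversal to $D$. Its translate by the generic point $x$ of $G$ defines a local homomorphism $\CO_{X,D}\to\KK(x)[[t]]$ sending a uniformizer to a uniformizer. By~\eqref{eq1}, we have $d_D=d_\gamma$ for the polar part $\gamma$ of $\lambda$.

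Conversely, let $d_D=d_\gamma$ with $\gamma$ defined over $\KK$. Consider the equivariant rational map $G\times\PP^1\dashrightarrow X$, $(x,s)\mapsto x+\gamma(s)$. The valuation of $G\times\{\infty\}$ restricts to $\ord_D$. So the map is regular at the generic point of $G\times\{\infty\}$, sends it to the generic point of $D$, and pulls $D$ back with multiplicity one. By equivariance it is regular everywhere, and all claims follow.

(3) Let $\gamma$ be one of the curves. The residue field of the valuation $-\deg_s$ of $F(x,s)$ is $F(x)$. The transcendence degree of an extension of residue fields does not exceed that of the extension of valued fields. Therefore the residue field of $-d_\gamma$ has transcendence degree at least $n-1$ over~$\KK$. Choose polynomials $p_0,\ldots,p_{n-1}$ with the same value of $d_\gamma$ such that the residues of $p_1/p_0,\ldots,p_{n-1}/p_0$ are algebraically independent. Let $M_\gamma$ be the span of their translates. We have $d_\gamma\le d_\gamma(p_0)$ on $M_\gamma$.

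Let $Y$ be the normalization of the closure of $G$ in $\PP^n\times\prod_\gamma\PP(M_\gamma^*)$. This is an additive variety, and the center of each $-d_\gamma$ on $Y$ has dimension $n-1$. Hence it is a boundary divisor with degree function $d_\gamma$. Now remove from $Y$ the singular locus and all other boundary divisors.
\end{proof}

\section{Cox rings as bialgebras}
\label{sec2}

\begin{definition}
Let $R=\bigoplus_wR_w$ be a commutative graded algebra with finite-dimensional components. A {\it local bialgebra structure} on $R$ is a pair of algebra homomorphisms $\Delta\colon R\to R\otimes R$ and $\varepsilon\colon R\to\KK$ with the following property. For every nonzero component we have $\Delta(R_w)\subseteq R_w\otimes R_w$, and the dual map makes $R_w^*$ a commutative associative local algebra with unit~$\varepsilon$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a complete normal variety of dimension $n$ whose class group is free of finite rank. Then the following are equivalent.
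\begin{enumerate}
\item The variety $X$ admits an additive action.
\item As a graded ring, $R(X)$ is isomorphic to $R(d_{\gamma_1},\ldots,d_{\gamma_\rho})$ for some pairwise non-equivalent primitive polar curves $\gamma_1,\ldots,\gamma_\rho$ in $\GG_a^n$.
\item The ring $R(X)$ admits a local bialgebra structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Implication (1) $\Rightarrow$ (2) is Proposition~\ref{polar}(1).

Assume (2). Each component $M$ of the ring is a finite-dimensional translation invariant subspace of $\KK[G]$. So the map $\Delta\colon f(x)\mapsto f(x+y)$ sends $M$ to
$$
(M\otimes\KK[G])\cap(\KK[G]\otimes M)=M\otimes M.
$$
Put $\varepsilon(f)=f(0)$. Both maps are multiplicative. If $M\ne0$, then $M^*$ is a nonzero quotient of $\KK[G]^*=\KK[[\partial_1,\ldots,\partial_n]]$, so it is local. This proves (3).

Assume (3) and put $R=R(X)$. We first reconstruct the group. If $R_w\ne0$, there is exactly one homomorphism of algebras $R_w^*\to\KK$. Equivalently, there is exactly one nonzero $f_w\in R_w$ with $\Delta(f_w)=f_w\otimes f_w$. By uniqueness, $f_wf_{w'}=f_{w+w'}$. The field $\KK(X)$ consists of the ratios of homogeneous elements of equal degree. Hence the directed union
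$$
S=\bigcup_w f_w^{-1}R_w\subseteq\KK(X)
$$
is an algebra with field of fractions $\KK(X)$. Multiplication by $f_{w'}$ is a morphism of coalgebras $R_w\to R_{w+w'}$. So $S$ is a cocommutative bialgebra whose only simple subcoalgebra is $\KK\cdot1$. In characteristic zero such a bialgebra is the enveloping algebra of its Lie algebra of primitive elements~\cite[Theorems~9.2.2 and~13.0.1]{Sw}. Since $S$ is commutative of transcendence degree $n$, we get $S=\KK[x_1,\ldots,x_n]$ with all $x_i$ primitive. Thus $S=\KK[G]$ as a bialgebra, where $G=\GG_a^n$.

The subcoalgebras $f_w^{-1}R_w$ of $\KK[G]$ are translation invariant. Consequently $G$ acts on $R$ by automorphisms preserving all $R_w$ and fixing all $f_w$, and each $\partial=\partial/\partial x_i$ lifts to a derivation of $R$ of degree zero. A rational function that is regular at the generic point of a prime divisor $E\subset X$ can be written as $a/b$, where $a,b\in R_w$ and $\dv b$ does not contain $E$. Then
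$$
\partial(a/b)=(b\,\partial a-a\,\partial b)/b^2
$$
is regular there as well. As $X$ is normal, $\partial$ is a regular vector field on $X$.

It remains to integrate these fields. Since $X$ is complete, $\Aut^0(X)$ is an algebraic group whose Lie algebra consists of all vector fields on $X$~\cite{MO}. Let $C$ be the subgroup fixing $\partial/\partial x_1,\ldots,\partial/\partial x_n$. Its Lie algebra is the centralizer of these fields, which is their linear span. So $\dim C=n$. For $c\in C$ the functions $c^*x_i-x_i$ are killed by all $\partial/\partial x_j$, so they are constants. They define an injective homomorphism $C\to G$, which is an isomorphism for dimension reasons. Thus the translations of $G$ extend to a regular action on $X$ with a dense orbit.
\end{proof}

\begin{remark}\label{rem}
In the last part of the proof, $\dv f_w$ is $G$-invariant because $f_w$ is fixed. So it is the combination of boundary divisors of class $w$, and $f_w^{-1}R_w=H^0(X,\dv f_w)$. Hence the given bialgebra structure is the one defined by the constructed action.
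\end{remark}

Finite generation of $R(X)$ is not assumed in Theorem~\ref{main}. When it holds, $\Spec R(X)$ becomes a commutative algebraic monoid. For varieties that need not be complete, parts (1) and (3) of Proposition~\ref{polar} give the following.

\begin{corollary}
The Cox rings of $n$-dimensional additive varieties are exactly the rings $R(d_{\gamma_1},\ldots,d_{\gamma_\rho})$, where $\gamma_1,\ldots,\gamma_\rho$ are pairwise non-equivalent primitive polar curves in $\GG_a^n$.
\end{corollary}

\section{A quotient construction}
\label{sec3}

\begin{definition}
An additive action on a normal variety is {\it tight} if every boundary divisor contains a dense orbit.
\end{definition}

Put $A_e=\KK[z]/(z^{e+1})$, and let $U_e$ be the multiplicative group of elements $u=1+u_1z+\ldots+u_ez^e$. The logarithm identifies $U_e$ with a vector group. It acts on $\PP(A_e)=\PP^e$ with $e+1$ orbits, whose closures are the subspaces $\PP(z^jA_e)$. We identify the open orbit with $U_e$.

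For a polynomial $\gamma(s)=v_1s+\ldots+v_es^e$ with $v_j\in G$ we define a homomorphism
$$
\pi_\gamma\colon U_e\to G,\qquad \exp\Bigl(\sum_j a_jz^j\Bigr)\mapsto-\sum_j ja_jv_j.
$$
It is the unique homomorphism with
\begin{equation}\label{eq2}
\pi_\gamma(1-sz)=\gamma(s).
\end{equation}
This is a form of the universal property of generalized Jacobians; see~\cite[Chapter~V]{Se}.

\begin{lemma}\label{deg}
For $f\in\KK[G]$, the total degree of $f(x+\pi_\gamma(u))$ in $u_1,\ldots,u_e$ equals $d_\gamma(f)$.
\end{lemma}

\begin{proof}
The line $s\mapsto u(1-sz)$ has direction $(1,u_1,\ldots,u_{e-1})$, and no nonzero form vanishes on all these vectors. So the total degree of a polynomial $\Phi(u)$ is $\deg_s\Phi(u(1-sz))$. By~\eqref{eq2}, in our case this is $\deg_sf(x+\pi_\gamma(u)+\gamma(s))=d_\gamma(f)$.
\end{proof}

Given positive integers $e_1,\ldots,e_\rho$, put
$$
A=A_{e_1}\times\ldots\times A_{e_\rho},\qquad U=U_{e_1}\times\ldots\times U_{e_\rho},\qquad T=(\KK^\times)^\rho.
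$$
Then $A\cong\KK[z]/(P)$, where $P$ has roots of multiplicities $e_i+1$, and $A^\times=T\times U$. The torus $T$ defines a $\ZZ^\rho$-grading on the polynomial ring $\KK[A]$. Let
$$
A'=\{a\in A\mid\dim A/aA\le1\}.
$$

\begin{theorem}\label{quot}
Let $X$ be an additive variety with a tight action and $\KK[X]=\KK$. Then there are an algebra $A$ as above and a closed subgroup $\Gamma\subseteq U$ such that
\begin{enumerate}
\item $R(X)\cong\KK[A]^\Gamma$ as graded rings;
\item the group $T\times\Gamma$ acts freely on $A'$, and the geometric quotient is the union $X'$ of all orbits of codimension at most one in $X$.
\end{enumerate}
Conversely, a complete normal variety whose graded Cox ring has the form $\KK[A]^\Gamma$ admits a tight additive action.
\end{theorem}

\begin{proof}
By Proposition~\ref{polar}(2), we have $d_i=d_{\gamma_i}$ for polar curves $\gamma_i$ over $\KK$. Put $e_i=\deg\gamma_i$, let $\pi\colon U\to G$ be the sum of the homomorphisms $\pi_{\gamma_i}$, and let $\Gamma=\ker\pi$. A linear function vanishing on the image of $\pi$ has no poles on $X$, so it is zero. Thus $\pi$ is surjective.

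The component of $\KK[A]$ of degree $m$ is the space of polynomials on $U$ of degree at most $m_i$ in the coordinates of $U_{e_i}$ for each $i$. The $\Gamma$-invariant polynomials on $U$ are the functions $f\circ\pi$ with $f\in\KK[G]$. By Lemma~\ref{deg}, the degree of $f\circ\pi$ in the coordinates of $U_{e_i}$ is $d_{\gamma_i}(f)$. This proves~(1).

Extend $\pi$ to $A^\times$ trivially on $T$. The set $A'$ consists of $A^\times$ and the dense $A^\times$-orbits $\Omega_i$ in the hyperplanes $a_i(0)=0$. By the previous paragraph, the valuation of $\Omega_i$ restricts to $\ord_{D_i}$. So the equivariant rational map $\pi\colon A'\dashrightarrow X$ is regular and sends $\Omega_i$ onto the dense orbit of $D_i$. The stabilizer of a point of $\Omega_i$ is the subgroup $1+\KK z^{e_i}$ of $U_{e_i}$. It is mapped isomorphically onto the line spanned by the leading coefficient of $\gamma_i$. This line is the whole stabilizer of the image point, because the latter is a one-dimensional subgroup of $G$. Hence the fibers of $A'\to X'$ are free orbits of $T\times\Gamma$. As $X'$ is normal, this surjective morphism is a geometric quotient~\cite[Theorem~4.2]{PV}.

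For the converse, put $G=U/\Gamma$, and let $\gamma_i(s)$ be the image of $1-sz\in U_{e_i}$ in $G$. The computation above gives $R(X)\cong R(d_{\gamma_1},\ldots,d_{\gamma_\rho})$, where we put $d_{\gamma_i}=0$ if $\gamma_i=0$. The proof of Theorem~\ref{main} makes this ring a local bialgebra and produces an additive action of $G$ on $X$. The monoid of effective classes is $\ZZ_{\ge0}^\rho$, so after renumbering $[D_i]$ is its $i$-th generator. By Remark~\ref{rem}, the rings $R(d_1,\ldots,d_\rho)$ and $R(d_{\gamma_1},\ldots,d_{\gamma_\rho})$ have the same components as subspaces of $\KK[G]$. Thus $d_i=d_{\gamma_i}$, and the action is tight by Proposition~\ref{polar}(2).
\end{proof}

\section{Locally factorial varieties}
\label{sec4}

In this section $X$ is a locally factorial projective additive variety with a tight action, and $n\ge1$. We fix polar curves $\gamma_i(s)=\sum_{j=1}^{e_i}v_{ij}s^j$ over $\KK$ with $d_i=d_{\gamma_i}$ and $v_{ie_i}\ne0$. We also fix a very ample divisor $L=\sum m_iD_i$. By Proposition~\ref{polar}(2), the number $m_i$ is the degree of $L$ on the closure of $\gamma_i$. So we may assume that
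$$
0<m_1\le m_2\le\ldots\le m_\rho.
$$

The homomorphism $\pi_{\gamma_i}$ defines an equivariant rational map $\pi_i\colon\PP(A_{e_i})\dashrightarrow X$. Its indeterminacy locus is invariant and of codimension at least two. Hence it equals $\PP(z^{k_i+1}A_{e_i})$ for some $k_i$ with $1\le k_i\le e_i$. The following lemma is the key step.

\begin{lemma}\label{key}
\begin{enumerate}
\item On the domain of $\pi_i$, the divisor $\pi_i^*D_i$ is the hyperplane $\PP(zA_{e_i})$, and $\pi_i^*D_l=0$ for $l\ne i$.
\item If $j>k_i$, then $v_{ij}$ lies in the span of the coefficients of the curves $\gamma_l$ with $m_l<m_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $D_l$ is Cartier, so its pullback is a multiple of the hyperplane $\PP(zA_{e_i})$. The line $1-sz$ crosses this hyperplane transversally at $[z]$, where $\pi_i$ is defined, and is mapped to $\gamma_i$. Proposition~\ref{polar}(2) gives the multiplicities.

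(2) By (1), the map $\pi_i$ followed by the embedding defined by $L$ is given by forms of degree $m_i$ whose common zero set is $\PP(z^{k_i+1}A_{e_i})$. The line $1+sz^j$ meets this set at $s=\infty$. Therefore the morphism $b\colon\PP^1\to X$ extending $s\mapsto\pi_i(1+sz^j)$ satisfies
$$
\sum_lm_l\deg b^*D_l=\deg b^*L<m_i.
$$
The numbers $\deg b^*D_l$ are non-negative integers, since the image of $b$ meets $G$. So this image avoids every $D_l$ with $m_l\ge m_i$.

Let $\ell$ be a linear function on $G$ vanishing on the coefficients of all $\gamma_l$ with $m_l<m_i$. It has no pole along the corresponding divisors $D_l$. Hence it is regular in a neighborhood of $b(\PP^1)$, and $\ell\circ b$ is constant. As $b'(0)=-jv_{ij}$, we get $\ell(v_{ij})=0$.
\end{proof}

Put $r=e_1$, let $G_1$ be the span of the coefficients of $\gamma_1$, and let $\overline G=G/G_1$.

\begin{theorem}\label{bundle}
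The homomorphism $\pi_{\gamma_1}\colon U_r\to G_1$ is an isomorphism, and there is an equivariant isomorphism
$$
X\setminus(D_2\cup\ldots\cup D_\rho)\cong\PP(A_r)\times\overline G.
$$
In particular, if $\rho=1$, then $X$ is $\PP(A_n)$ with the action of $U_n$.
\end{theorem}

\begin{proof}
Since $v_{1r}\ne0$, Lemma~\ref{key}(2) gives $k_1=r$. So $\pi_1$ is a non-constant morphism from a projective space, and hence is finite. The kernel of $\pi_{\gamma_1}$ is then finite, so it is trivial.

Fix a splitting $G=G_1\times\overline G$, and put $X_1=X\setminus(D_2\cup\ldots\cup D_\rho)$. By Lemma~\ref{key}(1) we have a birational morphism
$$
\varphi\colon\PP(A_r)\times\overline G\to X_1,\qquad (y,g)\mapsto g\cdot\pi_1(y).
$$
It contracts no divisor, because the only boundary divisor of the source dominates $D_1$. Such a morphism to a locally factorial variety is an open embedding. Indeed, write a function regular at a point $w$ of the source as $a/b$, with $a$ and $b$ coprime in $\CO_{X,\varphi(w)}$. If $b$ were not a unit, the divisor $\varphi^*b=0$ through $w$ would be mapped into the set $a=b=0$, which has codimension at least two. So $\varphi$ induces isomorphisms of local rings.

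Linear functions on $\overline G$ have no pole along $D_1$, so the projection $G\to\overline G$ extends to $X_1$. The source of $\varphi$ is proper over $\overline G$. Hence the image of $\varphi$ is closed, and it equals $X_1$.
\end{proof}

\begin{theorem}\label{two}
A locally factorial projective variety of Picard number at most two with a tight additive action is a smooth toric variety. It is either a projective space or the projectivization of a direct sum of line bundles on a projective space.
\end{theorem}

\begin{proof}
By Theorem~\ref{bundle} we may assume that $\rho=2$. Put $k=k_2$, and let $\overline\gamma$ be the image of $\gamma_2$ in $\overline G$. By Lemma~\ref{key}(2), the degree of $\overline\gamma$ is at most $k$. We divide the rest of the proof into three lemmas.

\begin{lemma}\label{base}
The homomorphism $\pi_{\overline\gamma}\colon U_k\to\overline G$ is an isomorphism.
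\end{lemma}

\begin{proof}
It is surjective, since the coefficients of $\gamma_1$ and $\gamma_2$ span $G$; see the proof of Theorem~\ref{quot}. The subspace $Z=\PP(\langle1,z,\ldots,z^k\rangle)$ of $\PP(A_{e_2})$ lies in the domain of $\pi_2$. We identify it with $\PP(A_k)$. On $U_k\subset Z$, the map $\pi_2$ followed by the projection to $\overline G$ is $\pi_{\overline\gamma}$.

If the kernel of $\pi_{\overline\gamma}$ is nontrivial, it contains a curve. Let $C$ be the closure of this curve in $Z$. Then $\pi_2(C)$ lies in the closure of $G_1$, which is disjoint from $D_2$ by Theorem~\ref{bundle}. But $C$ meets the hyperplane $\pi_2^*D_2$, a contradiction.
\end{proof}

We identify $\overline G$ with $U_k$, so that $\overline\gamma(s)=1-sz$. Put $B=\PP(A_k)$ and $H=\PP(zA_k)$. Let $H^\circ$ be the dense orbit in $H$, and let $B^\circ=\overline G\cup H^\circ$. By Lemma~\ref{deg}, the restriction of $d_2$ to $\KK[\overline G]$ is the total degree in $u_1,\ldots,u_k$. The restriction of $d_1$ is zero. Thus the projection $X\dashrightarrow B$ is given by the sections $1,u_1,\ldots,u_k$ of $\CO(D_2)$. These sections have no common zero on the dense orbit of $D_2$, and the projection maps this orbit onto $H^\circ$.

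\begin{lemma}\label{flat}
There is an invariant open subset $X^\circ\subseteq X$ with complement of codimension at least two such that $X^\circ\to B^\circ$ is the projectivization of a vector bundle of rank $r+1$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of the closure of the graph of $X\dashrightarrow B$, with projections $p\colon Y\to X$ and $q\colon Y\to B$. Then
$$
p^*D_2=q^*H+E,
$$
where $E$ is an effective Cartier divisor whose support is the preimage of the common zero set of our sections. The map $p$ is an open embedding outside $E$, and $p^*L$ is ample on the fibers of $q$. By Theorem~\ref{bundle}, we have $q^{-1}(\overline G)=\PP^r\times\overline G$. A line in one of these fibers has degree $1$ on $p^*D_1$ and degree $0$ on $p^*D_2$ and on $E$. The morphism $q$ is flat over the generic point of $H$, and by equivariance it is flat over $B^\circ$. Put $Y^\circ=q^{-1}(B^\circ)$.

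We claim that $E$ does not meet $Y^\circ$. Otherwise, take a point $y\in E$ over $H^\circ$, and a point $y'$ in the same fiber that lies in the dense orbit of $D_2$. By flatness, the part of $Y^\circ\times_{B^\circ}Y^\circ$ over $\overline G$ is dense. So the lines joining pairs of points in the fibers over $\overline G$ specialize to an effective one-cycle $\Lambda$ that lies in a fiber and contains $y$ and $y'$. We have $p^*L\cdot\Lambda=m_1$ and $E\cdot\Lambda=0$.

Let $C$ be a component of $\Lambda$ through $y'$. It is contained neither in $p^*D_1$ nor in $E$. Hence
$$
p^*L\cdot C=m_1\,(p^*D_1\cdot C)+m_2\,(E\cdot C),
$$
where both intersection numbers on the right are non-negative integers. The left side is positive, so it is at least $m_1$. It follows that $\Lambda=C$. But then $C$ passes through $y$, and $E\cdot\Lambda>0$. This contradiction proves the claim.

Thus $p$ identifies $Y^\circ$ with an open subset $X^\circ$ of $X$ containing all orbits of codimension at most one, and $q^*H=D_2$ on it. The fibers over $H^\circ$ are the fibers of the equivariant map $D_2\cap X^\circ\to H^\circ$. They are isomorphic to each other and of pure dimension $r$. They are reduced, since a general fiber is reduced. Each of them meets the dense orbit of $D_2$ in an affine space, and the rest of it has dimension less than $r$. So they are irreducible.

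On such a fiber the divisor $D_1$ is ample, has self-intersection number one and, by semicontinuity, has at least $r+1$ independent sections. An $r$-dimensional polarized variety with these properties is $(\PP^r,\CO(1))$~\cite[Theorem~1.1]{Fuj}. Therefore $q_*\CO(D_1)$ is locally free of rank $r+1$ on $B^\circ$, and $X^\circ$ is the associated projective bundle.
\end{proof}

\begin{lemma}\label{split}
The bundle $X^\circ\to B^\circ$ is the projectivization of a direct sum of line bundles.
\end{lemma}

\begin{proof}
For $0\le j\le r$, let $Y_j$ be the closure of $\PP(z^jA_r)\times\overline G$ in $X^\circ$, and put $Y_{r+1}=\varnothing$. Each $Y_j$ is a projective subbundle over the generic point of $H$, and hence over $B^\circ$ by equivariance. It suffices to find for every $j$ a section $B^\circ\to Y_j\setminus Y_{j+1}$, because these $r+1$ sections are then linearly independent in every fiber.

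The part of $Y_j\setminus Y_{j+1}$ over $\overline G$ is the $G$-orbit of a point $y_0$ lying over the identity. The arc $t\mapsto[t-z]=\overline\gamma(1/t)$ in $B^\circ$ lifts to a formal arc in $Y_j\setminus Y_{j+1}$, since this variety is smooth over $B^\circ$ with nonempty fibers. Write the lift as $g(t)\cdot y_0$ with $g\in G(\KK((t)))$, and let $\delta$ be the polar part of $g$. Then $\delta$ projects to $\overline\gamma$. Since $g(t)-\delta(1/t)\in G(\KK[[t]])$, the point $\delta(s)\cdot y_0$ has a limit in $Y_j\setminus Y_{j+1}$ as $s\to\infty$.

Let $e=\deg\delta\ge k$, and consider the equivariant rational map
$$
\psi\colon\PP(A_e)\dashrightarrow X,\qquad u\mapsto\pi_\delta(u)\cdot y_0.
$$
It is defined on the orbit of codimension one. By~\eqref{eq2}, its value at $[z]$ is the above limit. So $\psi$ maps both this orbit and the open orbit into $Y_j\setminus Y_{j+1}$. Identify $B$ with the subspace $\PP(\langle1,z,\ldots,z^k\rangle)$ of $\PP(A_e)$. Then $B^\circ$ lies in the union of these two orbits. The projection of $\pi_\delta(u)$ to $\overline G=U_k$ is the class of $u$ modulo $z^{k+1}$. Hence the restriction of $\psi$ to $B^\circ$ is the required section.
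\end{proof}

Line bundles on $B^\circ$ extend to $B=\PP^k$. So Lemmas~\ref{flat} and~\ref{split} show that $X$ is isomorphic in codimension one to a split projective bundle over $\PP^k$, which is a toric variety. Its torus acts on the graded ring $\bigoplus_{m\ge0}H^0(X,mL)$, and hence on $X$, with a dense orbit. Thus $X$ is toric. A locally factorial toric variety is smooth. Finally, every smooth complete toric variety of Picard number two is a split projective bundle over a projective space~\cite{Kl}. Theorem~\ref{two} is proved.
\end{proof}

\begin{corollary}
Theorems~\ref{bundle} and~\ref{two} apply to every complete locally factorial variety with an additive action having finitely many orbits.
\end{corollary}

\begin{proof}
The action is tight, so we only need projectivity. The closed orbits are fixed points. The fixed locus of a unipotent group on a connected complete variety is connected~\cite{Ho}, so there is exactly one closed orbit. It has an invariant quasiprojective neighborhood~\cite{Su}, and this neighborhood is the whole variety.
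\end{proof}

\section{Examples and open problems}
\label{sec5}

\begin{example}
Let $X=\PP(V)$. A local bialgebra structure on $R(X)=\KK[V]$ is determined by its restriction to $V^*$, that is, by a structure of a commutative local algebra on $V$. Any such algebra occurs, since the dual of the component of degree $m$ is the subalgebra of symmetric tensors in the local algebra $V^{\otimes m}$. We recover the correspondence of~\cite{HT}.
\end{example}

\begin{example}
Let $x_1,\ldots,x_4$ be Cox coordinates on the Hirzebruch surface $\FF_d$, $d\ge1$, of degrees $(0,1)$, $(0,1)$, $(1,0)$, $(1,d)$. The translations of the functions
$$
\frac{x_2}{x_1}\qquad\text{and}\qquad\frac{x_4}{x_1^dx_3}+\Bigl(\frac{x_2}{x_1}\Bigr)^{d+1}
$$
by $a$ and $b$ define the additive action that fixes $x_1$ and $x_3$ and is given by
$$
x_2\mapsto x_2+ax_1,\qquad
x_4\mapsto x_4+x_3\Bigl(bx_1^d-\frac{(x_2+ax_1)^{d+1}-x_2^{d+1}}{x_1}\Bigr).
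$$
It has four orbits. The arcs $(1,0,t,1)$ and $(t,1,1,0)$ show that its polar curves are $(0,s)$ and $(s,s^{d+1})$. Contracting the curve $x_3=0$, we get an action with three orbits on $\PP(1,1,d)$. So local factoriality in Section~\ref{sec4} cannot be weakened to $\mathbb Q$-factoriality.
\end{example}

\begin{example}
Let $Q$ be a non-degenerate quadratic form on $G$, and let $n\ge3$. The quadric $x_0w=Q(x)$ in $\PP^{n+1}$ is an additive variety with one boundary divisor. Its polar curve is $\xi s$, where $\xi$ is the generic point of the cone $Q=0$. The orbits in the boundary have dimension at most one. So tightness in Section~\ref{sec4} cannot be dropped.
\end{example}

\begin{example}
Let $v_1,\ldots,v_\rho$ be pairwise non-proportional vectors spanning $G$, and let $X$ be a variety given by Proposition~\ref{polar}(3) for the curves $\gamma_i(s)=v_is$. In Theorem~\ref{quot} we have $A=(\KK[z]/(z^2))^\rho$, and the group $\Gamma=\{c\in\KK^\rho\mid\sum c_iv_i=0\}$ acts by
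$$
a_i+b_iz\mapsto a_i+(b_i+c_ia_i)z.
$$
This is Nagata's action. For sixteen very general vectors in $\CC^3$ the ring $R(X)=\KK[A]^\Gamma$ is not finitely generated~\cite{Na}. Mukai~\cite{Mu} identified Nagata's rings with the Cox rings of blow-ups of projective spaces at points.
\end{example}

We end with the questions that our methods leave open.

\begin{problem}
Is every smooth complete variety with an additive action having finitely many orbits an iterated projective bundle?
\end{problem}

Lemma~\ref{key} holds for any Picard number. However, to repeat the proof of Lemma~\ref{base} for $\gamma_3$, one needs to know that the closure of the subgroup spanned by $\gamma_1$ and $\gamma_2$ does not meet $D_3$. We could not prove this.

\begin{problem}
For which polar curves $\gamma_1,\ldots,\gamma_\rho$ over $\KK$ is the ring $R(d_{\gamma_1},\ldots,d_{\gamma_\rho})$ finitely generated? Is this always so for $\rho=1$?
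\end{problem}

\end{document}
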